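\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\deb}{\bar\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Bergman--Einstein Rigidity via a Moment Inequality]
{Bergman--Einstein Rigidity for Hartogs Domains via a Moment Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32A25, 32Q20; Secondary 32M10}
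\keywords{Bergman invariant, K\"ahler--Einstein metric, Hartogs domain,
bounded homogeneous domain, representative domain}

\begin{document}

\begin{abstract}
We give a short proof of Mossa's rigidity theorem for the Hartogs domains
$$
\W_{m,s}=\{(z,\zeta)\in\W\times\C^m:\ \|\zeta\|^2<K_\W(z,\bar z)^{-s}\},
\qquad m\ge1,\quad s>0,
$$
over a bounded homogeneous domain $\W\subset\C^n$. The theorem says that an Einstein
Bergman metric, homogeneity, and equivalence to the ball each occur exactly when
$\W\cong\B^n$ and $s=1/(n+1)$.

The proof compares two values of the Bergman invariant. At the boundary of a fiber the
invariant tends to its value for the ball. On the zero section it is, in suitable
coordinates, the integral of $n+m+1-\|Z\|^2$ over the domain, and this integral is
largest for a ball. No explicit formula for the kernel and no differential equation in
the radial variable is needed.
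\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every bounded domain carries a biholomorphically invariant K\"ahler metric, its Bergman
metric. On a homogeneous domain this metric is Einstein, and Yau \cite{Yau82} asked
about the converse.

\smallskip
\noindent\textbf{Question.}
Is every bounded domain with a complete K\"ahler--Einstein Bergman metric homogeneous?
\smallskip

For smoothly bounded strictly pseudoconvex domains, Cheng predicted that only the ball
can occur. This was confirmed by Fu--Wong \cite{FW97} and Nemirovski--Shafikov
\cite{NS06} in dimension two, and by Huang--Xiao \cite{HX21} in higher dimensions. More
recently, Hsiao--Huang--Li \cite{HHL26} settled the case of real-analytic boundary, and
Yuan \cite{Yuan26} that of smooth Reinhardt domains.

This note concerns a family whose boundaries are usually not smooth. Given a bounded
homogeneous domain $\W\subset\C^n$ with Bergman kernel $K_\W$, an integer $m\ge1$ and a
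real number $s>0$, put
$$
\W_{m,s}:=\{(z,\zeta)\in\W\times\C^m:\ \|\zeta\|^2<K_\W(z,\bar z)^{-s}\}.
$$
This domain is bounded, because $K_\W(z,\bar z)\ge1/\Vol(\W)$. Our aim is a simpler
proof of the following theorem of Mossa \cite[Theorem~A]{Mos26}.

\begin{thmx}\label{main}
For every bounded homogeneous domain $\W\subset\C^n$, every $m\ge1$ and every $s>0$,
these four statements are equivalent:
\begin{enumerate}
\item $\W_{m,s}$ has a K\"ahler--Einstein Bergman metric;
\item $\Aut(\W_{m,s})$ acts transitively;
\item $\W_{m,s}\cong\B^{n+m}$;
\item $\W\cong\B^n$ and $s=\frac1{n+1}$.
\end{enumerate}
\end{thmx}

Here $\cong$ denotes biholomorphic equivalence. The case $\W=\B^n$ is due to Ebenfelt,
Xiao and Xu \cite[Proposition~1.10]{EXX24}, and that of Cartan--Hartogs domains to Loi,
Mossa and Zuddas \cite{LMZ25}. The proof in \cite{Mos26} starts from the kernel formula
of Ishi, Park and Yamamori \cite{IPY17} and turns the Einstein condition into a
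nonlinear ordinary differential equation. It then counts poles in that equation and
reads off the rank of $\W$ from the zeros of a structural polynomial. For $m\ge2$, Hao,
Chen, Wang and Zhang \cite{HCWZ26} treat more general bases by another route, through
the sphericity of the boundary and the Bochner tensor.

Our argument needs none of these steps. Let $J=\det g/K$ be the Bergman invariant of
$\W_{m,s}$, let $N=n+m$, and let $\beta_N$ be the constant value of the Bergman
invariant of $\B^N$. If the metric is Einstein, then $J$ is constant, and a look at the
boundary shows that the constant is $\beta_N$. On the other hand, $\W_{m,s}$ has a
realization $D\subset\C^N$ in which the reproducing property gives
$$
J(0)=\int_D\bigl(N+1-\|Z\|^2\bigr)\,dV
\le\int_{\{\|Z\|^2<N+1\}}\bigl(N+1-\|Z\|^2\bigr)\,dV=\beta_N .
$$
Equality makes $D$ a round ball, and this determines $\W$ and $s$ together. We use only
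two facts from the theory of bounded homogeneous domains: they are simply connected, and
they have a representative realization (Theorem~\ref{rep}). Everything else is proved
below from textbook properties of the Bergman kernel.

The closest precedent is \cite[Section~4]{Yuan26}. There Yuan combines the identity
$J\equiv\beta_N$ with a sharp moment inequality to handle Reinhardt domains containing
the origin, using the orthogonality of monomials given by the torus action. The domains
$\W_{m,s}$ need not be Reinhardt, or even circular. What we add is that the inequality
holds on every minimal representative domain, with no symmetry assumption
(Lemma~\ref{moment}), and that $\W_{m,s}$ inherits this property from its base
(Lemma~\ref{inherit}). The link between representative domains and moments of inertia is
classical; see \cite{Mat70}. The reduction to constant $J$ goes back to \cite{FW97}, and
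Lemma~\ref{ein} condenses the corresponding step of \cite{Mos26}. Lemma~\ref{bdry} is a
case of the known limit of $J$ at strictly pseudoconvex points \cite{Die70,KY96}. We
include a direct proof by the usual scaling method.

\begin{remark}
Positivity of $s$ is essential in Lemma~\ref{bdry}. For $s=0$ the domain is the
homogeneous product $\W\times\B^m$, whose invariant is constant but smaller than
$\beta_N$.
\end{remark}

\section*{AI Declaration}
This note was written by an AI system (Claude, Anthropic).

\section{Proof of Theorem~\ref{main}}

\subsection{Preliminaries}

For a bounded domain $U\subset\C^d$, write $K_U(z):=K_U(z,\bar z)$ and
$$
g_U:=\bigl(\de_i\deb_j\log K_U\bigr),\qquad
\omega_U:=\tfrac i2\de\deb\log K_U,\qquad
J_U:=\frac{\det g_U}{K_U}.
$$
The diagonal kernel decreases when the domain increases. A biholomorphism
$\Phi:U\to U'$ satisfies $K_U=(K_{U'}\circ\Phi)\,|\det\Phi'|^2$, and therefore
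$J_U=J_{U'}\circ\Phi$. By the definition of the Ricci form,
\begin{equation}\label{ric}
\Ric(\omega_U)+\omega_U=-\tfrac i2\de\deb\log J_U .
\end{equation}
The ball of radius $\rho$ about the origin has kernel
$\mathrm{const}\cdot(\rho^2-\|z\|^2)^{-(d+1)}$. Its invariant is a constant independent
of $\rho$, which we call $\beta_d$.

Let $O_{2,2}$ stand for any convergent power series at the origin whose monomials all
have degree at least $2$ in $z$ and at least $2$ in $\bar z$. We call a bounded domain
$U\ni0$ \emph{centered} if, near the origin,
\begin{equation}\label{cent}
K_U(z)=c\,\bigl(1+H(z)+O_{2,2}\bigr)
\end{equation}
for a constant $c>0$ and a Hermitian form $H$. Then $H$ is the Bergman metric at $0$, so
it is positive definite. Linear images of centered domains are centered, and a linear
change of coordinates achieves $H(z)=\|z\|^2$.

Here are the two results that we quote.

\begin{thm}\label{rep}
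Every bounded homogeneous domain is
\begin{enumerate}
\item[(a)] simply connected;
\item[(b)] biholomorphic to a bounded domain $\W\ni0$ for which $K_\W(z,\bar0)$ and the
matrix $\bigl(\de_{z_i}\de_{\bar w_j}\log K_\W(z,\bar w)\bigr)\big|_{w=0}$ are
independent of $z$.
\end{enumerate}
\end{thm}

Part (a) holds because the domain is biholomorphic to a Siegel domain, which is convex
\cite{VGP63}. Part (b) says that $\W$ is minimal and representative with center $0$. It
is proved by Ishi and Kai \cite{IK10}, with minimality in their Proposition~3.8; see
also \cite{Xu05} and \cite[Section~2.1]{IY11}. For a symmetric domain one can take the
Harish-Chandra realization.

The domain in (b) is centered. Indeed, by (b) the part of the Taylor series of
$\log K_\W(z,\bar w)$ of degree at most $1$ in $\bar w$ is a constant plus a
sesquilinear form. By Hermitian symmetry the same holds with $z$ in place of $\bar w$.
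So $\log K_\W(z)=\log c+H(z)+O_{2,2}$, and exponentiating gives \eqref{cent}.

Now set $t(z,\zeta):=K_\W(z)^s\|\zeta\|^2$, so that $\W_{m,s}=\{t<1\}$. Let
$\Phi:\W\to\W'$ be a biholomorphism onto a bounded domain and let $A\in U(m)$. By (a),
$(\det\Phi')^s$ has a holomorphic branch, and the \emph{lift}
\begin{equation}\label{lift}
(z,\zeta)\longmapsto\bigl(\Phi(z),\,(\det\Phi'(z))^sA\zeta\bigr)
\end{equation}
preserves $t$. It is therefore a biholomorphism $\W_{m,s}\to\W'_{m,s}$, and its Jacobian
has modulus $|\det\Phi'|^{1+ms}$. Thus Theorem~\ref{main} does not depend on the
realization of the base, and we fix from now on
\begin{equation}\label{base}
K_\W(z)=c\,\bigl(1+\|z\|^2+O_{2,2}\bigr),\qquad D:=\W_{m,s},\qquad N:=n+m .
\end{equation}

\begin{lem}\label{inherit}
The function $J_D$ depends only on $t$. The domain $D$ is centered, with Hermitian form
$(1+ms)\|z\|^2+b\|\zeta\|^2$ for some $b>0$.
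\end{lem}

\begin{proof}
The lifts \eqref{lift} with $\Phi\in\Aut(\W)$ act transitively on each level set of $t$,
and they preserve both $J_D$ and $K_D/K_\W^{1+ms}$. Hence both are functions of $t$.
Write $K_D=K_\W^{1+ms}R(t)$. On the fiber $z=0$ the kernel $K_D$ is real-analytic and
radial, so $R$ is a convergent power series near $0$. By \eqref{base},
$$
K_\W^{1+ms}=c^{1+ms}\bigl(1+(1+ms)\|z\|^2+O_{2,2}\bigr),\qquad
t=c^s\|\zeta\|^2+O_{2,2},
$$
where $O_{2,2}$ now refers to the variable $(z,\zeta)$. A product of two Hermitian forms
is $O_{2,2}$. So $K_\W^{1+ms}R(t)$ has the shape \eqref{cent}, with
$b=c^sR'(0)/R(0)$, and $b>0$ because the Bergman metric is positive definite.
\end{proof}

\subsection{The moment inequality}

\begin{lem}\label{moment}
Let $U\subset\C^d$ be centered, with $c$ and $H$ as in \eqref{cent}. Then
$K_U\ge c\,(1+H)$ on $U$, and
$$
J_U(0)\le\beta_d .
$$
If $J_U(0)=\beta_d$, then $U$ is a subset of full measure of the ellipsoid $\{H<d+1\}$.
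\end{lem}

\begin{proof}
We may assume $H(z)=\|z\|^2$, so that $J_U(0)=1/c$. Polarizing \eqref{cent} gives
$$
K_U(0,\bar z)=c,\qquad \de_{w_j}K_U(w,\bar z)\big|_{w=0}=c\,\bar z_j
$$
for $z$ near $0$, hence for all $z\in U$. The reproducing formula and its first
derivatives at the origin therefore read
$$
f(0)=c\int_Uf\,dV,\qquad \de_jf(0)=c\int_Uf\,\bar z_j\,dV
$$
for every square-integrable holomorphic $f$. Taking $f=1,z_1,\dots,z_d$, we see that
$\sqrt c,\sqrt c\,z_1,\dots,\sqrt c\,z_d$ are orthonormal. Bessel's inequality gives
$K_U(z)\ge c\,(1+\|z\|^2)$, and moreover
\begin{equation}\label{key}
\int_U\bigl(d+1-\|z\|^2\bigr)\,dV=\frac{d+1}c-\frac dc=J_U(0).
\end{equation}

The ball $B=\{\|z\|^2<d+1\}$ is itself centered with $H(z)=\|z\|^2$, so for $U=B$ the
integral in \eqref{key} equals $\beta_d$. The integrand is positive on $B$ and negative
off $\overline B$. Hence $J_U(0)\le\beta_d$, with equality only if $B\setminus U$ and
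$U\setminus\overline B$ have measure zero. In that case the open set
$U\setminus\overline B$ is empty, and $U\subset B$ because $U$ is open.
\end{proof}

\subsection{The Einstein identity and the boundary value}

\begin{lem}\label{ein}
If $g_D$ is K\"ahler--Einstein, then $J_D$ is constant.
\end{lem}

\begin{proof}
If $\Ric(\omega_D)=\lambda\,\omega_D$, then \eqref{ric} gives
$\frac i2\de\deb\log J_D=-(\lambda+1)\,\omega_D$. On the zero section $J_D$ is constant
and $\omega_D$ restricts to a positive form, so $\lambda=-1$. Thus
$\zeta\mapsto\log J_D(0,\zeta)$ is harmonic. It is also radial, hence constant by the
mean value property. Since $J_D$ depends only on $t$, it is constant on $D$.
\end{proof}

\begin{lem}\label{bdry}
For every $s>0$, we have $J_D\to\beta_N$ as $t\to1$.
\end{lem}

\begin{proof}
By \eqref{base}, the function $1-(K_\W/c)^{-s}$ equals $s\|z\|^2+O(\|z\|^4)$. By
Lemma~\ref{moment} it is at least $1-(1+\|z\|^2)^{-s}$, and this dominates a positive
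multiple of $\|z\|^2$ on the bounded set $\W$. So the linear map
$(z,\zeta)\mapsto(\sqrt s\,z,c^{s/2}\zeta)$ takes $D$ onto
$$
D'=\{(z,\zeta)\in\W'\times\B^m:\ \chi(z)\|z\|^2+\|\zeta\|^2<1\},
\qquad \W'=\sqrt s\,\W,
$$
where $\chi$ is continuous, $\chi(0)=1$, and $\chi\ge\delta$ for some $\delta>0$.

For $0<a<1$ let $\tau_a$ be the standard automorphism of $\B^m$ with $\tau_a(0)=ae_1$
and
$$
1-\|\tau_a(\zeta)\|^2=|\mu_a(\zeta)|^2(1-\|\zeta\|^2),\qquad
\mu_a(\zeta):=\frac{\sqrt{1-a^2}}{1+a\zeta_1}.
$$
The preimage of $D'$ under the automorphism
$(z,\zeta)\mapsto(\mu_a(\zeta)z,\tau_a(\zeta))$ of $\C^n\times\B^m$ is
$$
D_a=\{(z,\zeta)\in\C^n\times\B^m:\ \mu_az\in\W',\ \
\chi(\mu_az)\|z\|^2+\|\zeta\|^2<1\},
$$
and $J_{D_a}(0)$ is the value of $J_D$ on $\{t=a^2\}$. Fix $0<r<1$. We claim that
\begin{equation}\label{sandwich}
r\,\B^N\subset D_a\subset r^{-1}\B^N\qquad\text{for $a$ close to $1$.}
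\end{equation}
As $a\to1$, we have $\mu_az\to0$, and hence $\chi(\mu_az)\to1$, uniformly on compact
subsets of $\C^n\times\B^m$. This gives the first inclusion. For the second, note that
$\delta\|z\|^2<1-\|\zeta\|^2$ on $D_a$. So the points of $D_a$ with
$1-\|\zeta\|^2\le\delta(r^{-2}-1)$ lie in $r^{-1}\B^N$. The remaining points stay in a
fixed compact subset of $\C^n\times\B^m$. There $\chi(\mu_az)\ge r^2$ for $a$ close to
$1$, so they too lie in $r^{-1}\B^N$.

By \eqref{sandwich} and monotonicity, $K_{D_a}\to K_{\B^N}$ uniformly on the diagonal
near $0$. By the Cauchy--Schwarz inequality, the functions $K_{D_a}(Z,\bar W)$ are then
uniformly bounded near $(0,0)$. A holomorphic function of $(Z,\bar W)$ is determined by
its diagonal values, so Montel's theorem gives convergence together with all
derivatives. Hence $J_{D_a}(0)\to J_{\B^N}(0)=\beta_N$.
\end{proof}

\subsection{Determination of the parameter and the base}

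\begin{prop}\label{equality}
If $J_D(0)=\beta_N$, then $\W$ is a ball and $s=\frac1{n+1}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{inherit} and~\ref{moment}, $D$ is a subset of full measure of an
ellipsoid $\{\|\zeta\|^2<C(\rho^2-\|z\|^2)\}$ with $C,\rho>0$. In particular $\W$ lies
in the ball $B=\{\|z\|<\rho\}$. Comparing the radii of the fibers, we get
$$
K_\W(z)^{-s}=C(\rho^2-\|z\|^2)
$$
for almost every $z\in\W$, hence for all $z\in\W$ by continuity. Applying
$\de\deb\log$ yields
\begin{equation}\label{metrics}
g_B=(n+1)s\,g_\W\qquad\text{on }\W .
\end{equation}
If $\W\ne B$, some radial segment from $0$ would leave $\W$ inside $B$, after finite
$g_\W$-length. This is impossible, because the homogeneous metric $g_\W$ is complete. So
$\W=B$, and \eqref{metrics} gives $(n+1)s=1$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Lemmas~\ref{ein} and~\ref{bdry} give $J_D\equiv\beta_N$, and
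Proposition~\ref{equality} gives (4).

Assume (4). By \eqref{lift} we may take $\W=\B^n$. Then $K_\W^{-s}$ is a positive
multiple of $1-\|z\|^2$, so $\W_{m,s}$ is a linear image of $\B^{n+m}$. This is (3).

The ball is homogeneous, so (3) implies (2). Finally, (2) makes the invariant $J_D$
constant, and (1) follows from \eqref{ric}.
\end{proof}

\end{document}
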